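# Cut elimination for linear logics with fixed points and super exponentials: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Saurin proved that every fair multicut reduction sequence in μsuperLL^∞ converges to a cut-free proof. We give a short, self-contained proof that uses no translation and no earlier cut-elimination theorem. It rests on the fact that a finite tree with oriented edges has a sink. It also shows that convergence and validity hold without fairness.

## 1. Introduction

**Known results.** The systems μsuperLL^∞ combine a variant of Bauer and Laurent's super exponentials [3] with fixed points and non-wellfounded proofs. Their cut-elimination theorem is due to Bauer and Saurin [4]. The only proof I know has three layers.

1. Baelde, Doumane and Saurin [1] (see also [2]) treat μMALL^∞, extending work of Fortier and Santocanale [7]. They obtain productivity and validity through a truth semantics.
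2. Saurin [10] reduces μLL^∞ to μMALL^∞ by encoding exponentials as fixed points. This needs transfinite reductions and a compression lemma (see Cerda and Saurin [5]).
3. Bauer and Saurin [4] reduce μsuperLL^∞ to μLL^∞. Their simulation holds only up to rule permutations, so fairness, convergence and validity must be carried through infinitely many permutations.

Curzi and Leigh [6] recently gave two proofs of cut elimination by reducibility candidates. They concern μMALL^∞, the system of the first layer.

**What is new.** One argument, in Section 4, replaces all three layers. It treats the reduction steps of [4] directly and proves productivity and validity together. The definitions are recalled in Section 2.

> **Theorem.** Assume the cut-elimination axioms (A1)–(A5). Every multicut reduction sequence of μsuperLL^∞ converges to a valid proof, possibly containing multicuts. If the sequence is fair, the limit is cut-free.

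The fair case is the main theorem of [4]. The statement for arbitrary sequences is not claimed there. Both μMALL^∞ and μLL^∞ are instances. The only outside result used is König's lemma.

**Idea and credit.** A multicut is a finite tree of proofs. Follow its vertices through an infinite reduction. If no valid thread is output, every vertex that keeps working points, along a cut, to another such vertex. A game played on each cut finds a vertex that points nowhere.

The game plays the role of falsity in the usual soundness argument [9], which [1] applied to cut reduction. Studying the branches visited by a reduction goes back to [7]. Pairing branches by dual threads is close to the internally closed sets of Afshari and Leigh, used in [6]. Treating ! like ν is suggested by the encoding in [10].

## 2. The system and its reduction steps

This section restates the definitions of [4] and checks that the reduction steps satisfy their side conditions.

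### Proofs

Fix a set of *signatures* with three binary relations ≤_u, ≤_f, ≤_g. Each signature σ carries a set of rule names among mᵢ (i ≥ 0) and cᵢ (i ≥ 2). Formulas are the closed terms of the grammar

F ::= a | a^⊥ | X | F⊗F | F⅋F | F⊕F | F&F | 1 | ⊥ | 0 | ⊤ | !_σF | ?_σF | μX.F | νX.F.

Negation exchanges dual symbols and fixes variables.

The rules are those of one-sided MALL, including cut and the axiom ⊢ F, F^⊥, together with fixed-point and exponential rules. The rules η = μ, ν *unfold* a formula: they infer ⊢ ηX.F, Γ from ⊢ F[ηX.F/X], Γ. The exponential rules are as follows, where Δ = B₁,…,B_k and ?Δ = ?_{τ₁}B₁,…,?_{τ_k}B_k.

| Rule | Hypothesis | Conclusion | Condition |
|---|---|---|---|
| mᵢ | A,…,A, Γ (i copies) | ?_σA, Γ | mᵢ ∈ σ |
| cᵢ | ?_σA,…,?_σA, Γ (i copies) | ?_σA, Γ | cᵢ ∈ σ |
| g-promotion | A, ?Δ | !_σA, ?Δ | σ ≤_g τⱼ for all j |
| f-promotion | A, Δ | !_σA, ?Δ | σ ≤_f τⱼ for all j |
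| u-promotion | A, B | !_σA, ?_τB | σ ≤_u τ |

The first formula of each conclusion is principal. As in [4], exchange is implicit. A proof ending in a promotion is also called a promotion.

Every formula occurrence in a hypothesis, other than a cut formula, is the *child* of one occurrence in the conclusion, its *parent*. A *thread* is an infinite sequence of occurrences along a branch, each a child of the previous one. A formula *recurs* if it appears infinitely often.

A thread is *valid* if it is principal infinitely often and its least recurring formula, in the subformula order, is a ν-formula. One may replace "principal" by "unfolded" here, since a thread with finitely many unfoldings is eventually constant. A *proof* is a possibly infinite derivation in which every infinite branch carries a valid thread.

### The axioms

Write c₀ for m₀, and let c₁ be the empty derivation, which is always allowed. The set cl(σ) is the least extension of σ such that:

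- cᵢ, cⱼ ∈ cl(σ) imply c_{i+j−1} ∈ cl(σ);
- c₂ ∈ σ and mᵢ, mⱼ ∈ cl(σ), with i, j ≠ 0, imply m_{i+j} ∈ cl(σ);
- m₁ ∈ σ and cᵢ ∈ cl(σ) imply mᵢ ∈ cl(σ).

Each clause describes a composition of rules. So each rule in cl(σ) can be *derived* by applying m- and c-rules to the given occurrence and its copies.

Order the kinds of promotion by u < f < g. The axioms are:

- **(A1)** If σ ≤_g τ and mᵢ ∈ σ, then cᵢ ∈ cl(τ).
- **(A2)** If σ ≤_s τ with s ≠ g, and mᵢ ∈ σ, then mᵢ ∈ cl(τ).
- **(A3)** If σ ≤_s τ and cᵢ ∈ σ, then cᵢ ∈ cl(τ).
- **(A4)** If σ ≤_s τ ≤_t ρ, then σ ≤_{max(s,t)} ρ.
- **(A5)** If σ ≤_f τ ≤_g ρ and σ ≤_f τ′, then σ ≤_g τ′ and m₁ ∈ τ′.

These are the eight axioms of [4, Table 1], with the last five regrouped as (A4) and (A5).

### Multicuts and steps

A *multicut* is an inference whose *premises*, here always multicut-free proofs, are the vertices of a finite tree. Each edge, or *link*, pairs dual occurrences in the conclusions of its two ends. No occurrence is in two links. The unlinked occurrences are *external*, and they form the conclusion.

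A step replaces a multicut by finitely many *emitted* rules, none of them a cut, with at most two multicuts above them. Links that are not mentioned pass to the children of their occurrences.

- **Merge.** A premise ending in cut is replaced by its two immediate subproofs, joined by a *new* link.
- **Axiom.** An axiom that is not the only premise is deleted. If it had two links, they are fused. If it had one, the occurrence at the other end becomes external.
- **Stop.** If the only premise is an axiom or the rule 1, or if a premise ends with ⊤ on an external formula, that rule replaces the multicut.
- **Commute.** A premise p ends with ⊗, ⅋, ⊕, &, ⊥, μ, ν, mᵢ or cᵢ on an external formula. That rule is emitted. Above each hypothesis stands the multicut with p replaced by the corresponding immediate subproof. For ⊗, each multicut keeps only the subtrees linked to its own part of the context.
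- **Key.** The two occurrences of a link are principal in rules ⅋/⊗, ⊕/&, μ/ν or ⊥/1. Both premises are replaced by their immediate subproofs (for &, the one selected by ⊕). The link is replaced by 2, 1, 1 or 0 links respectively, between the children of its occurrences.

For the remaining steps, a *box* is a rooted subtree of promotions in which the root's !-formula is not linked inside the subtree. A promotion has one !-formula and otherwise only ?-formulas. Hence the !-formula of every other member is linked towards the root.

Let σ be the signature of the root's !-formula, and let ?_ρB occur in the conclusion of a member q. Repeated use of (A4) gives

σ ≤_s ρ, where s is the largest kind on the path from the root to q inclusive. (∗)

To *open* a promotion is to replace it by its immediate subproof.

- **Contract.** A premise p ends with cᵢ on a linked ?_σA, and the whole subtree beyond that link is a box. Replace p by its immediate subproof, and link a copy of the box to each of the i children of ?_σA. For each external ?_ρB of the box, emit a derived cᵢ. This is allowed by (∗) and (A3).
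- **Multiplex.** The same with mᵢ, except that in each copy we open every promotion that has no g-promotion strictly before it on the path from the root. An external ?_ρB with s = g in (∗) is unchanged in the copies, and we emit a derived cᵢ, by (A1). Any other becomes B in the copies, and we emit a derived mᵢ, by (A2).
- **Promote.** The whole multicut is a box. Walk from the root through u-promotions to the first promotion q of another kind. The walk is unique, since a u-promotion has only one ?-formula.
  - (a) If there is no such q, open all premises and emit a u-promotion.
  - (b) If q has kind f and all g-promotions have empty context, open all premises and emit an f-promotion.
  - (c) If q has kind g, open the path from the root to q inclusive and emit a g-promotion.
  - (d) If q has kind f and some g-promotion q′ has nonempty context, rewrite the last rule of q as m₁-rules on its context followed by a g-promotion. Then proceed as in (c).

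In (a)–(c), the side condition of the emitted rule is (∗). Indeed, in (b) and (c) every external ?-formula lies in q or beyond it, and in (b) the path to it contains no g-promotion.

In (d), take q′ nearest to q, and let σ′ and τ be the signatures of the !-formulas of q and q′. Then σ′ ≤_f τ by (A4), and τ ≤_g ρ for some ρ. So (A5) allows the rewriting.

These four cases are the seven promotion steps of [4]: (a) is comm¹_u, (b) is comm¹_f and comm²_u, (c) is comm_g and comm⁴_u, and (d) is comm²_f and comm³_u.

As in [4], a *reduction sequence* has length at most ω and starts from a proof whose only multicut is at the root. Any multicut-free proof can be placed above a one-premise multicut. The sequence is *fair* if every redex that appears eventually has no residual.

**Lemma 1.** *Every multicut admits a step.*

*Proof.* Suppose not. Then no premise ends with a cut or an axiom. Call a premise *plain* if it is not a promotion. The principal formula of each plain premise is linked, since Stop and Commute do not apply.

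If all k premises are promotions, the k−1 links use only k−1 of their k !-formulas. The remaining one is external, so Promote applies.

Otherwise, choose a plain premise p for which the subtree T beyond the link of its principal formula F is smallest. Every plain premise in T then has its principal formula on the link leading towards p.

If F is not a ?-formula, then F^⊥ is neither a !-formula nor a ?-formula. So the neighbour of p in T is plain, and Key applies.

If F is a ?-formula, argue outwards from p. Each premise of T faces p with a !-formula, hence is not plain, hence has ?-formulas on all its other links. So T is a box, and Contract or Multiplex applies. ∎

## 3. Two standard facts

Both lemmas of this section are well known. Proofs are included for completeness.

A *trace* is an infinite sequence of formulas in which each is followed by itself, by an immediate subformula, or, for a fixed-point formula, by its unfolding.

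**Lemma 2.** *Only finitely many formulas occur in the traces starting from a given formula. Every trace has a least recurring formula.*

*Proof.* Each term of a trace (Fₙ) is obtained from a subterm of F₀ by successively replacing free variables with the fixed-point terms that bind them. This gives finiteness.

Discard a prefix so that all terms recur and F₀ is a shortest term. We show by induction that every closed subformula of Fₙ is comparable with F₀. By minimality of length, this implies that Fₙ contains F₀. For the induction step, a closed subformula of Fₙ₊₁ either is a subformula of Fₙ, or contains Fₙ and hence F₀. ∎

Call a trace *good* if its least recurring formula is an unnegated atom or has head symbol ν, !_σ, ⊗, &, 1 or ⊤. This list takes one symbol from each dual pair. We need only three consequences:

- Exactly one of a trace and its dual is good.
- A trace whose least recurring formula is a ν-formula is good.
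- A constant trace !_σA is good.

**Lemma 3** (determinacy of Muller games; the argument follows [8, 11]). *Two players move a token up a tree. Each leaf is a win for one of them. Each other node has a colour from a finite set C and belongs to one player, who chooses a child. The winner of an infinite play is a function of the set of recurring colours. Then from each node some player has a winning strategy.*

*Proof.* Use induction on |C|. If C is empty, there are no moves. Otherwise, let I be the player who wins when all colours recur, and II the other. Let W be the set of nodes from which II has no winning strategy. At a non-leaf node of W, player I can stay in W and player II cannot leave it.

For c ∈ C, modify the game so that it stops outside W, with a win for II, and at nodes of W coloured c, with a win for I. This game has fewer colours, so it is determined. Player II cannot win it from a node of W, since II could then win the original game. So I wins it from every node of W.

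From W, player I uses these strategies for the colours in cyclic order. Each time the current colour is reached, one further move is made within W before the next strategy starts. Either some strategy is followed for the rest of the play, or all colours recur. In both cases I wins. ∎

## 4. The main argument

A *run* is an infinite sequence of multicuts M₀, M₁, …, where Mₙ₊₁ is one of the multicuts produced by a step on Mₙ. Its *output* is the concatenation of the paths, possibly empty, that lead through the emitted rules from the conclusion of Mₙ to that of Mₙ₊₁.

**Proposition 4.** *The output of every run is infinite and carries a valid thread.*

Fix a run for the rest of this section.

### 4.1 The trees of a run

Each premise of Mₙ₊₁ is the *child* of a premise of Mₙ. The step obtains it either as a *copy*, which includes leaving it untouched, or by *advancing* to an immediate subproof (after the rewriting, in Promote (d)). The occurrences in its conclusion have parents accordingly, except for the two cut formulas in Merge.

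A premise of Mₙ is *active* if the step inspects its last rule. The active premises are the named premise in Merge, Axiom and Commute; the two named premises in Key; p and the box in Contract and Multiplex; and all premises in Promote.

To avoid fusing links, we remember deleted axioms. Define Gₙ to be the tree Mₙ with its links subdivided by extra vertices, called *beads*, as follows.

- G₀ has no beads, and a new link has none.
- A deleted axiom with two links leaves a bead, its child, in its place. In this step Gₙ₊₁ is isomorphic to Gₙ.
- Every other link of Mₙ₊₁ joins children of two occurrences linked in Mₙ. It receives a copy of the beads on that link, each a child of its original.

Now every vertex of Gₙ₊₁ has a parent in Gₙ. So does every edge that is not new, and its parent joins the parents of its ends. A bead is *active* if both premises on its link are active.

For adjacent vertices v, w, let F(v,w) be the formula at the end of their link on the side of v. Thus F(w,v) = F(v,w)^⊥. Like an axiom, a bead v with neighbours w, w′ satisfies F(v,w) = F(v,w′)^⊥. Along successive children of an edge, the formulas on either side form a trace.

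We use three properties of the steps.

**(P1)** *The children of an external occurrence are external. The output joins the occurrence to each child by a piece of thread containing no third formula, and this piece contains an unfolding if the occurrence was unfolded in its premise. A linked occurrence is unfolded only when both ends of its link are active.*

In Commute and Promote, the emitted rule acts on external occurrences as the removed rules did. In Contract and Multiplex, the piece runs through derived c- and m-rules. The other steps of a run emit nothing and change no external formula. Only Key unfolds a linked occurrence.

**(P2)** *An inactive vertex has at most one child. An active premise that has a copy as a child is a promotion whose !-formula is linked to an active premise.*

Only links between active premises are duplicated. The only premises that are duplicated, or are both active and copied, are members of the box. The root of the box in Promote, whose !-formula is external, is always opened.

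**(P3)** *There is a vertex rₙ of Gₙ such that only children of rₙ can meet a new edge, or meet two edges with the same parent.*

Only ⅋, cᵢ and mᵢ give an occurrence two children in one hypothesis. A step removes at most one rule among cut, ⅋, cᵢ and mᵢ. Let rₙ be the premise ending with that rule if there is one, and any premise otherwise.

A *line* is a sequence b = (bₙ) of vertices bₙ ∈ Gₙ, each a child of the previous one. It is determined by any of its tails. A line is *live* if infinitely many of its vertices are active. We say that b *points to* a line c if bₙ and cₙ are adjacent for all large n and the trace F(bₙ,cₙ) is good.

Proposition 4 follows at once from the next two lemmas.

### 4.2 Every live line points somewhere

**Lemma 5.** *Suppose the output is finite or has no valid thread. Then every live line points to a live line.*

*Proof.* Let b be live. Children of beads are beads, so there are three cases.

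*Case 1: b eventually consists of beads.* Its neighbours form two lines. They are active whenever the bead is, so both are live. The traces from b to these two lines are dual, so one of them is good.

*Case 2: b consists of premises and advances finitely often.* By (P2), it eventually consists of copies of one promotion, whose !-formula is infinitely often linked to an active premise. By (P1), that occurrence never becomes external. The neighbours of b along its links form a live line c. The trace F(bₙ,cₙ) is a constant !-formula, so it is good.

*Case 3: b consists of premises and advances infinitely often.* Then it follows an infinite branch of the proof b₀. The rewriting in Promote (d) only replaces one rule of this branch by finitely many, and changes threads only by repeating formulas.

A valid thread of the branch therefore gives occurrences xₙ in the conclusions of the bₙ, for all large n, each a child of the previous one. They are unfolded infinitely often, and their least recurring formula is a ν-formula.

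If some xₙ were external, (P1) would give a thread of the output with infinitely many unfoldings and the same recurring formulas. This is excluded by hypothesis. So every xₙ is linked, and the neighbours of b along these links form a line c. By (P1), cₙ is active whenever xₙ is unfolded. Thus c is live, and b points to c. ∎

### 4.3 Some live line points nowhere

**Lemma 6.** *Some live line points to no live line.*

*Proof.* Call a vertex *live* if it has infinitely many active descendants, and an edge *live* if both its ends are. Every Gₙ is finite and has an active vertex. Hence G₀ has a live vertex, and every live vertex has a live child.

A line is live exactly when all its vertices are. For the nontrivial direction, if bₙ is inactive for all n ≥ m, then by (P2) these are the only descendants of bₘ.

*The games.* Each live edge vw that lies in G₀ or is new starts a game, whose positions are that edge and its live descendants. Every live edge belongs to exactly one such game. One player owns v and its descendants, and the other owns w and its descendants. The rules are:

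- At a position e in Gₙ, the owner of the end **farther from rₙ** chooses a live child of e, and loses if there is none.
- In an infinite play (vₙwₙ), the owner of the vₙ **loses** if the trace F(vₙ,wₙ) is good, and symmetrically for the other player.

An infinite play has exactly one loser, since the two traces are dual. Colour each position by its formula on the side of v. By Lemmas 2 and 3, each game has a winner. Fix a winning strategy in each game.

A live edge e *favours* its end x if x is owned by the winner of the game containing e, and the play leading to e follows the fixed strategy. A *sink* is a live vertex favoured by all its live edges.

*G₀ has a sink.* Its live vertices form a nonempty finite forest, and each live edge favours one of its ends. Follow edges towards their favoured ends until this is no longer possible.

*Every sink x ∈ Gₙ has a child x′ that is a sink.* Since Gₙ is a tree, at most one edge at x leads towards rₙ.

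- Suppose there is such an edge e and it is live. The owner of x moves at e, and the winning strategy selects a live child e′. Let x′ be the end of e′ that is a child of x. Then e′ favours x′. Since x ≠ rₙ, property (P3) shows that x′ meets no other child of e and no new edge.
- Otherwise, if x has two children joined by a new live edge, let x′ be the one this edge favours. Failing that, let x′ be any live child of x.

In both cases, every remaining live edge at x′ is a child of a live edge at x that leads away from rₙ. At that position the opponent moves, so every live child is consistent with the fixed strategy. These edges therefore favour x′, and x′ is a sink.

We obtain a line b of sinks, which is live. Let c be a live line that is eventually adjacent to b. For large n, the edges bₙcₙ are live and favour bₙ. They form a tail of an infinite play that follows a winning strategy for the owner of the bₙ. So the trace F(bₙ,cₙ) is not good, and b does not point to c. ∎

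## 5. Proof of the theorem

Consider any reduction sequence. Arrange the multicuts that appear in it as a family tree, in which the children of a multicut are those produced by the step that reduces it. This tree is finitely branching, and its infinite paths are runs.

**Convergence.** The depth of a multicut in the derivation does not decrease along a path of the family tree. By Proposition 4, it tends to infinity along every infinite path. By König's lemma, for each d only finitely many multicuts have depth at most d. So only finitely many steps occur at depth at most d, and the sequence converges to a derivation π. This derivation consists of the emitted rules and of the multicuts that are never reduced, with their premises.

**Validity.** Each step emits finitely many rules. So an infinite branch of π either is the output of a run, or enters a premise of a multicut that is never reduced. In the first case it carries a valid thread by Proposition 4. In the second case it shares a tail with a branch of the initial proof, because every premise is a subproof of the initial proof followed by finitely many m₁-rules. Hence π is a proof.

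**Cut-freeness.** A multicut that is never reduced has a redex, by Lemma 1. All later steps take place in subtrees disjoint from it, so this redex persists. In a fair sequence there is therefore no such multicut. Then π consists of emitted rules only, and none of them is a cut. ∎
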